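\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{weyl}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\widehat{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ko}{\mathsf{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
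\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\IC}{IC}

\title{Distinction and affine Weyl groups for non-generic representations of complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group. To a representation $\pi$ of $G$ and an inner class of real forms, we attach a finite dimensional representation of an affine Weyl group. Its fixed vectors under suitable finite subgroups are the linear forms on $\pi$ invariant under the various real forms. We determine it when $\pi$ is irreducible with maximal annihilator. This gives a multiplicity formula for Galois distinction of all unipotent and all spherical representations, for every $G$ and every real form. We also show that the multiplicities of $U(p,q)$-invariant forms on any representation of $GL(n,\C)$ are the weight multiplicities of a representation of $GL(2)$.
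\end{abstract}

\section*{Introduction}

Let $G$ be a connected complex reductive group and $H$ a real form of $G$, so that $(G,H)$ is a Galois pair for the extension $\C/\R$. A representation of $G$ will mean a Casselman--Wallach representation of finite length. We write $m_H(\pi)$ for the dimension of the space of continuous $H$-invariant linear forms on $\pi$, and call $\pi$ distinguished when this number is not zero.

For the pair $(GL(n,K),GL(n,F))$ over $p$-adic fields, Matringe classified the distinguished generic representations \cite{M1}. The classification was extended to unitary representations \cite{M2} and to ladder representations \cite{Gur}, and has archimedean counterparts \cite{Ke,PWZ}. Unitary periods on $GL(n)$ are studied in \cite{FLO}. For other groups, Prasad's conjecture \cite{P} predicts the multiplicities in generic packets, and the formula of \cite{BP} deals with discrete series. Outside the generic case one must decide which invariant forms on a standard module factor through its Langlands quotient, and Mackey theory does not answer this.

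We treat here, over $\C/\R$ and for all groups, the representations that are furthest from generic: those whose annihilator in the enveloping algebra is maximal. They include all irreducible spherical representations. They also include all members of the unipotent Arthur packets \cite{BV}, from which the other Arthur packets of $G$ are induced.

The real forms $H_x$ in one inner class are indexed by certain points $x$ of a vector space, on which an extended affine Weyl group $\W$ acts with finite stabilizers $W_x$. A simple $\W$-module $E$ determines two objects. The first is a character sheaf $\A_E$, whose global sections form a union of Harish-Chandra modules of $G$. The second is a $\W$-module $\Ko(E)$ with socle $E$, defined from the Springer correspondence alone (Definition \ref{kostka}). Our main result is the following.

\begin{thmA}
Let $\pi$ be an irreducible representation of $G$ with maximal annihilator, and let $n_E(\pi)$ be the dimension of the space of maps from its Harish-Chandra module to $\A_E$. For every real form $H_x$,
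$$m_{H_x}(\pi)=\sum_E n_E(\pi)\,\dim \Ko(E)^{W_x}.$$
\end{thmA}

The integers $n_E(\pi)$ do not depend on $x$. For spherical $\pi$ they are multiplicities in an explicit space of exponential functions (Corollary \ref{spherical}). For unipotent $\pi$ and the inner class of the compact form, they are branching numbers of a finite group (Remark \ref{labels}).

The formula rests on a result that holds for all representations, irreducible or not.

\begin{thmB}
There is a contravariant functor $\pi\mapsto V(\pi)$ from representations of $G$ to finite dimensional $\W$-modules such that, for all real forms $H_x$ of the inner class,
$$\Hom_{H_x}(\pi,\C)\simeq V(\pi)^{W_x}.$$
\end{thmB}

Moreover, the submodule generated by an invariant form determines how small a quotient of $\pi$ this form factors through (Theorem \ref{descent}).

For $G=GL(n,\C)$ it follows that the sequence $p\mapsto m_{U(p,n-p)}(\pi)$ is unimodal for every $\pi$ (Corollary \ref{unimodal}). If $\pi$ is irreducible and induced from unramified characters of blocks of sizes $k_1,\dots,k_r$, we find (Corollary \ref{GLn})
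$$\sum_p m_{U(p,n-p)}(\pi)\,t^p=\prod_{i=1}^r(1+t+\dots+t^{k_i}).$$
We do not compute $V(\pi)$ for an arbitrary irreducible $\pi$, and the method does not apply to $p$-adic fields.

The idea is that an invariant form is a trace twisted by a Cartan involution, and that the twist can be moved continuously from one real form to another. The twisted traces form a local system, and $V(\pi)$ is its monodromy representation.

Several ingredients are borrowed. The $D$-module that carries the twisted traces is the localization studied in \cite{Gi,BZG,LiW}; for twisted traces on quantizations see also \cite{ES}. The closest earlier computation we know is that of Hotta and Kashiwara \cite{HK2}, who describe the quotients of the Harish-Chandra system by primitive ideals at regular infinitesimal character. On a connected group, the description of character sheaves by slices and affine Weyl groups is essentially known \cite{LiP,Gun}; we prove the twisted version that we need. The relation between character sheaves and Drinfeld centres is due to Bezrukavnikov, Finkelberg and Ostrik \cite{BFO}. Our wave front set of a $\W$-module is modelled on \cite{Lu3,BM}, and the modules $\Ko(E)$ are modelled on Kato's Kostka systems \cite{Ka}.

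Section 1 fixes the notation and states the results that we quote. Section 2 constructs the functor $V$. Section 3 studies the localization of a bimodule with maximal annihilator. The theorems above are proved in Section 4.

\section{Preliminaries}

\subsection{Notations and definitions}

We fix a pinning of $G$, with maximal torus $T$ and Weyl group $W$, and a pinned automorphism $\delta$ with $\delta^2=1$. Let $X$ be the coset $G\delta$ of $G\rtimes\mathbb{Z}/2$. We identify the Lie algebra $\g$ with its dual by a nondegenerate symmetric form invariant under $G$ and $\delta$. We write $\N$ for its nilpotent cone and $U$ for its enveloping algebra.

Let $S=(T^\delta)^\circ$, with Lie algebra $\s$. For $x\in\s$ we put $s_x=\exp(x)\delta$, and we let $K_x$ be the centralizer of $s_x$ in $G$. It is a reductive group with maximal torus $S$. Every semisimple element of $X$ is $G$-conjugate to some $s_x$. The set $\s_{reg}$ of those $x$ with $K_x^\circ=S$ is the complement of a locally finite union of affine hyperplanes. The conjugates of the corresponding $s_x$ form a dense Zariski open subset $X_{rs}$ of $X$.

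\begin{df}
Consider the pairs $(n,\gamma)$, where $n\in G$ and $\gamma$ is an affine automorphism of $\s$, such that $ns_xn^{-1}=s_{\gamma x}$ for all $x$. The group $\W$ is the quotient of the group of these pairs by $S\times\{1\}$.
\end{df}

The translations by the lattice $\Lambda=\ker(\exp|_\s)$ form a normal subgroup of finite index. If $\delta=1$, then $\W=\Lambda\rtimes W$. The stabilizer of $x$ in $\W$ is the finite group $W_x=N_{K_x}(S)/S$, acting by $x+y\mapsto x+\Ad(n)y$. It contains the Weyl group $W_x^\circ$ of $K_x^\circ$, and $W_x/W_x^\circ=K_x/K_x^\circ$.

If $x,x'\in\s_{reg}$ and $ns_xn^{-1}=s_{x'}$, then $n$ normalizes $S$, and so defines an element of $\W$ sending $x$ to $x'$. Hence the local isomorphism $(g,x)\mapsto gs_xg^{-1}$ identifies
\begin{equation}\label{cover}
X_{rs}=(G/S\times\s_{reg})/\W .
\end{equation}

A real form of $G$ is the group of fixed points of an antiholomorphic involution $\sigma$. Let $\tau$ be a compact involution commuting with $\sigma$. For a suitable $\delta$, and after conjugation, the holomorphic involution $\sigma\tau$ equals $\Ad(s_x)$ for some $x$. We then denote the real form by $H_x$. The group $K_x$ is the complexification of a maximal compact subgroup of $H_x$. The real forms obtained from a given $\delta$ make up an inner class.

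\subsection{Harish-Chandra bimodules}

We regard a $U$-bimodule as a $\g\times\g$-module by $(\xi,\eta)b=\xi b-b\eta$. It is a Harish-Chandra bimodule if it is finitely generated and the diagonal action of $\g$ integrates to an algebraic action of $G$. It is then finitely generated on each side. Its associated variety $\AV(B)$ lies in the antidiagonal of $\g\times\g$, which we identify with $\g$. The dimension of $\AV(B)$ is the Gelfand--Kirillov dimension of $B$, and $B$ has finite length exactly when $\AV(B)\subset\N$.

We write $B^\delta$ for the twist of $B$ by $\delta$ on both sides. If the centre of $U$ acts locally finitely on the left of $B$, and $\lambda$ is an infinitesimal character, then $B_\lambda$ denotes the corresponding generalized eigenspace.

A finite dimensional algebraic representation $M$ of $G$ gives a bimodule $F_M=M\otimes U$, where $\g$ acts on both factors on the left and on $U$ alone on the right. Tensoring with $F_M$ over $U$, on the left or on the right, amounts to tensoring with the representation $M\boxtimes 1$ or $1\boxtimes M$ of $\g\times\g$. Every Harish-Chandra bimodule is a quotient of some $F_M$.

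We use the following standard facts \cite{J,MR}.

\begin{prop}\label{ideals}
\begin{enumerate}
\item For $B$ of finite length, $\AV(B)$ is the associated variety of the left annihilator of $B$, and also of the right one. If $B$ is simple, these annihilators are prime.
\item A proper quotient of a prime Noetherian algebra of finite Gelfand--Kirillov dimension has strictly smaller dimension.
\item There is a unique maximal ideal $I_\lambda$ of $U$ with infinitesimal character $\lambda$. Put $Z_\lambda=\AV(U/I_\lambda)$. If $B_\lambda\neq0$, then $\AV(B)\supset Z_\lambda$. If in addition $B$ is simple and $\dim\AV(B)=\dim Z_\lambda$, then $I_\lambda B=0$.
\end{enumerate}
\end{prop}

The map $\xi\mapsto(\xi,\tau\xi)$ identifies the complexification of $\g$ with $\g\times\g$. In this way the Harish-Chandra module of a representation $\pi$ becomes a bimodule $B_\pi$ of finite length, whose isomorphism class does not depend on $\tau$. The functor $\pi\mapsto B_\pi$ is an equivalence of categories.

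We say that an irreducible $\pi$ has \emph{maximal annihilator} if the left and right annihilators of $B_\pi$ are both maximal. The irreducible spherical representations are the $\pi_\lambda$ with $B_{\pi_\lambda}=U/I_\lambda$.

For $s\in X$ put $\h_s=\{(\Ad(s)\eta,\eta):\eta\in\g\}$. The complexified Lie algebra of $H_x$ is $\h_{s_x}$. Automatic continuity for symmetric pairs \cite{BaD,BrD} gives an isomorphism
\begin{equation}\label{auto}
\Hom_{H_x^\circ}(\pi,\C)\simeq(B_\pi/\h_{s_x}B_\pi)^*,
\end{equation}
compatible with the action of $H_x/H_x^\circ=K_x/K_x^\circ$.

\subsection{The Springer correspondence and the modules $\Ko(E)$}

Let $K$ be a connected reductive group with Lie algebra $\kk$. A representation $\epsilon$ of its Weyl group defines a local system on the regular semisimple set $\kk_{rs}$. We write $\IC(\epsilon)$ for its intermediate extension to $\kk$.

Up to a shift, the Fourier transform is an autoequivalence of the category of conic perverse sheaves on $\kk$. The support of the transform of $\F$ is, up to sign, the projection of the microsupport of $\F$ to the cotangent direction \cite[5.5.5 and 10.3.18]{KS}. We need the following form of Springer theory \cite{HK1,Lu1,Lu2,Mi}; see also \cite{Gun}.

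\begin{thm}\label{springer}
The category of $K$-equivariant perverse sheaves on the nilpotent cone of $\kk$ is semisimple. For $\epsilon$ irreducible, the Fourier transform of $\IC(\epsilon)$ is one of its simple objects, and is supported on the closure of an orbit $\mathcal{O}_\epsilon$. The Fourier transforms of the remaining simple objects vanish on $\kk_{rs}$.
\end{thm}

With this convention the trivial representation corresponds to the zero orbit, and the sign representation to the regular orbit.

\begin{df}\label{kostka}
For a finite dimensional $\W$-module $V$, let $\WF(V)\subset\N$ be the union of the closures of the orbits $\Ad(G)\mathcal{O}_\epsilon$, where $x$ runs over $\s$ and $\epsilon$ over the irreducible constituents of $V|_{W_x^\circ}$.

Let $E$ be a simple $\W$-module. Inside its injective hull among locally finite $\W$-modules, consider the finite dimensional submodules $V\supset E$ such that every composition factor $E'$ of $V/E$ satisfies $\WF(E')\subsetneq\WF(E)$. We denote their sum by $\Ko(E)$.
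\end{df}

For example, suppose that $\delta=1$ and that $\Lambda$ acts trivially on $E$. The injective hull is then $E\otimes\C[\s]$, with $\Lambda$ acting by translation of polynomials, and $\Ko(E)$ can be computed degree by degree.

\section{Admissible $D$-modules on $G\delta$}

Let $D$ be the algebra of algebraic differential operators on the affine variety $X$. We identify a $D$-module with its space of global sections. The action $(a,b)g=agb^{-1}$ of $G\times G$ on $X$ gives a homomorphism $U(\g\times\g)\to D$, so every $D$-module is a $U$-bimodule. The isotropy algebra at $s$ is $\h_s$. Left translation identifies $T^*X$ with $X\times\g$.

\begin{df}
A $D$-module $\M$ is admissible if it is regular holonomic, equivariant under conjugation by $G$, and its characteristic variety $\Ch(\M)$ lies in $X\times\N$. We write $\WF(\M)$ for the closure of the projection of $\Ch(\M)$ to $\N$.
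\end{df}

Subquotients of admissible modules are admissible. By equivariance, every $(g,\xi)\in\Ch(\M)$ satisfies $\Ad(g)\xi=\xi$.

Let $\mathcal{S}(\M)$ be the sheaf of holomorphic solutions of $\M$. Formal solutions of a regular holonomic module converge \cite{KK}. Hence, if $\mathfrak{m}_s$ is the ideal of the point $s$, we have
\begin{equation}\label{stalk}
\mathcal{S}(\M)_s=(\M/\mathfrak{m}_s\M)^*.
\end{equation}

\begin{prop}\label{loc}
\begin{enumerate}
\item Let $B$ be a Harish-Chandra bimodule of finite length, and put $\M(B)=D\otimes_{U(\g\times\g)}B$. Then $\M(B)$ is admissible, $\WF(\M(B))\subset\AV(B)$, and $\mathcal{S}(\M(B))_s=(B/\h_sB)^*$.
\item If $\M$ is admissible and $B\subset\M$ is a finitely generated sub-bimodule, then $\AV(B)\subset\WF(\M)$. In particular $\M$ is a union of Harish-Chandra bimodules of finite length.
\end{enumerate}
\end{prop}

\begin{proof}
1. The localization of a Harish-Chandra module on a symmetric space is equivariant and regular holonomic \cite{Gi,LiW}. Since $X$ is homogeneous, $D$ is generated by $\C[X]$ and $\g\times\g$. A good filtration $(B_k)$ of $B$ therefore gives a good filtration $(\C[X]B_k)$ of $\M(B)$. Its graded module is a quotient of $\C[X]\otimes\mathrm{gr}\,B$, which gives the inclusion. Finally $D/\mathfrak{m}_sD=U(\g\times\g)/\h_sU(\g\times\g)$, so the last assertion follows from (\ref{stalk}).

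2. We follow Ginzburg's method. We may suppose that $B$ generates $\M$. Choose a smooth projective toroidal compactification $j:X\to\bar X$, equivariant under $G\times G$. Its boundary has simple normal crossings, and $\g\times\g$ generates its logarithmic tangent bundle \cite{Bri}. So the logarithmic cotangent bundle is a closed subvariety of $\bar X\times(\g\times\g)$.

The sheaf $\M_0=\mathcal{O}_{\bar X}B\subset j_*\M$ is a coherent module over the logarithmic differential operators, and it restricts to $\M$ on $X$. For any such lattice in a regular holonomic module, the logarithmic characteristic variety is the closure of $\Ch(\M)$. This is \cite[Appendix A]{Gi}; see also \cite{WZ}.

As $\bar X$ is projective, $\Gamma(\bar X,\mathrm{gr}\,\M_0)$ is thus a finitely generated module over the symmetric algebra of $\g\times\g$, supported on the antidiagonal copy of $\WF(\M)$. Give $B$ the filtration induced from $\M_0$. Then $\mathrm{gr}\,B$ embeds in this module. So the filtration is good and $\AV(B)\subset\WF(\M)$.
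\end{proof}

We now describe an admissible module near a semisimple point. Fix $x\in\s$, and write $s=s_x$, $K=K_x^\circ$ and $\kk=\mathrm{Lie}(K)$. Let $\Omega$ be the set of $Y\in\kk$ such that all eigenvalues of $\ad Y$ on $\g$ have modulus less than a small constant. It is open, $K$-stable and star-shaped, and it contains all nilpotent elements of $\kk$.

For $Y\in\Omega$, the operator $\Ad(se^Y)-1$ is invertible on $\kk^\perp$, and its kernel is the centralizer of $Y$ in $\kk$. Hence
$$\varphi:G\times\Omega\to X,\qquad(g,Y)\mapsto gse^Yg^{-1}$$
is a submersion, and $\varphi^{-1}(X_{rs})=G\times(\Omega\cap\kk_{rs})$. By the Jordan decomposition, the images of these maps cover $X$ as $x$ varies.

Let $\F$ be an equivariant perverse sheaf on $X$. Up to a shift, $\varphi^*\F$ is the pull-back of a $K$-equivariant perverse sheaf $\F_x$ on $\Omega$. A covector $\xi$ at $se^Y$ that is fixed by $\Ad(se^Y)$ lies in $\kk$ and commutes with $Y$, so it is unchanged by the transpose of the differential of $\exp$. The microsupport of $\F_x$ is therefore
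\begin{equation}\label{ss}
SS(\F_x)=\{(Y,\xi):Y\in\Omega,\ (se^Y,\xi)\in SS(\F)\},
\end{equation}
and $[Y,\xi]=0$ on this set.

\begin{prop}\label{slice}
Let $\F$ be the perverse sheaf of solutions of an admissible module. Then $\F_x$ is the restriction to $\Omega$ of a conic perverse sheaf $\IC(\epsilon)\oplus\F'$ on $\kk$, where $\epsilon$ is a representation of $W_x^\circ$ and $\F'$ vanishes on $\kk_{rs}$.
\end{prop}

\begin{proof}
The microsupport of $\F$ is the characteristic variety of the module. So if $(Y,\xi)\in SS(\F_x)$, then $\xi$ is nilpotent and commutes with $Y$. A nilpotent $\xi$ lies in $[\kk,\xi]$, hence $\langle Y,\xi\rangle=0$.

Pull $\F_x$ back to $\{(t,Y)\in\R_{>0}\times\kk:tY\in\Omega\}$ by the map $(t,Y)\mapsto tY$. By the preceding equality, the microsupport of the result annihilates $\partial/\partial t$. The fibres of the projection to $\kk$ are nonempty intervals, so the result is pulled back from $\kk$ \cite[5.4.5 and 2.7.8]{KS}. This extends $\F_x$ to a conic complex on $\kk$.

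The extension is locally a dilate of $\F_x$. It is thus perverse and $K$-equivariant, with nilpotent covectors in its microsupport. Its Fourier transform is then an equivariant perverse sheaf on the nilpotent cone of $\kk$, and Theorem \ref{springer} applies.
\end{proof}

Pull back $\mathcal{S}(\M)$ to $\s_{reg}$ by $x\mapsto s_x$. The local system attached to $\epsilon$ is constant on $\s\cap\kk_{rs}$. So, by Proposition \ref{slice}, we obtain a local system which is constant near every point of $\s$. It extends to a local system on $\s$, which is constant.

\begin{df}
We denote by $V(\M)$ the space of global sections of this local system. The equivariance of $\mathcal{S}(\M)$ makes it a $\W$-module, since the connected group $S$ acts trivially on the stalks at the points $s_x$.
\end{df}

On $X_{rs}$ an admissible module is a vector bundle with connection, so the contravariant functor $V$ is exact.

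\begin{thm}\label{equiv}
\begin{enumerate}
\item For every $x\in\s$, restriction of solutions is a $W_x$-equivariant isomorphism from $\mathcal{S}(\M)_{s_x}$ onto $V(\M)^{W_x^\circ}$.
\item The category of admissible modules is the direct sum of two subcategories: the modules supported on $X-X_{rs}$, and the intermediate extensions from $X_{rs}$. The functor $V$ is an anti-equivalence from the second one onto the category of finite dimensional $\W$-modules. We denote its inverse by $V\mapsto\A_V$.
\item One has $\WF(\A_V)=\WF(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The stalk of $\mathcal{S}(\M)$ at $s_x$ is the stalk at $0$ of the cohomology of $\IC(\epsilon)\oplus\F'$ in degree $-\dim\kk$. The perverse sheaf $\F'$ has smaller support and contributes nothing. The contribution of $\IC(\epsilon)$ is the space of sections of its local system on $\kk_{rs}$, namely $\epsilon^{W_x^\circ}$. By construction $\epsilon=V(\M)|_{W_x^\circ}$.

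2. Let $i$ be the inclusion of $X-X_{rs}$, and let $\F$ be the perverse sheaf of solutions of $\M$. Consider the composite
$$i_*\,{}^pH^0i^!\F\longrightarrow\F\longrightarrow i_*\,{}^pH^0i^*\F .$$
After pull-back by any of the maps $\varphi$ it becomes the identity of $\F'$. It is therefore an isomorphism. So $\F$ is the direct sum of a sheaf supported on $X-X_{rs}$ and an intermediate extension. There are no nonzero morphisms between sheaves of the two kinds.

By (\ref{cover}), finite dimensional $\W$-modules are the same as equivariant local systems on $X_{rs}$ which become constant on $\s_{reg}$. It remains to see that the intermediate extension $\F$ of the local system attached to $V$ has nilpotent microsupport. Here $\F_x$ is the restriction to $\Omega$ of $\IC(V|_{W_x^\circ})$. By Theorem \ref{springer} and conicity, the covectors occurring in $SS(\F_x)$ fill up the closures of the orbits $\mathcal{O}_\epsilon$, for $\epsilon$ irreducible in $V|_{W_x^\circ}$. With (\ref{ss}), this finishes the proof of 2 and also proves 3.
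\end{proof}

\section{Structure of $\M(B)$ when the annihilators of $B$ are maximal}

In a $D$-module on $X$, one has $zm=m\delta(z)$ for all $z$ in the centre of $U$. So $\M(B)$ vanishes for a simple bimodule $B$ unless the two infinitesimal characters of $B$ correspond under $\delta$.

In this section we therefore fix $\lambda$ and put
$$I=I_\lambda,\qquad I'=\delta(I),\qquad A=U/I,\qquad A'=U/I',\qquad Z=Z_\lambda .$$
We let $\mathcal{C}$ and $\mathcal{D}$ be the categories of Harish-Chandra $(A,A)$-bimodules and $(A,A')$-bimodules, and we fix a simple object $B$ of $\mathcal{D}$.

\begin{LM}\label{semisimple}
Let $R$ be $A$ or $A'$. Let $C$ be a Harish-Chandra $(U,R)$-bimodule with $C=C_\lambda$. Then $C$ is projective as a right $R$-module and semisimple as a bimodule, and $IC=0$. The same holds with left and right exchanged.
\end{LM}

\begin{proof}
Suppose $C\neq0$. The ring $R$ is simple and Noetherian. The $R$-torsion submodule of $C$ is a sub-bimodule, so it is finitely generated on the left, so it is killed by a single regular element of $R$. Since $R$ is simple, it is zero. Thus $C$ is a finitely generated torsion-free $R$-module, and it embeds in a free one \cite[3.4.3]{MR}.

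Let $Q=\End_R(C)$. A surjection $F_M\otimes_UR\to C$ embeds $Q$ in $C\otimes_UF_{M^*}$. Hence $Q$ is a Harish-Chandra bimodule with $Q=Q_\lambda$, and it is a Noetherian ring of Gelfand--Kirillov dimension at most $\dim Z$.

Let $\mathfrak{a}$ be the ideal of $Q$ spanned by the maps $c\mapsto c'\beta(c)$, with $c'\in C$ and $\beta\in\Hom_R(C,R)$. Take nonzero $f,f'\in Q$, and choose $\beta$ with $\beta f'\neq0$. The $R$-module $f(C)$ is faithful, so $f(C)\,\beta f'(C)\neq0$. This shows that $f\mathfrak{a}f'\neq0$. So $Q$ is prime and $\mathfrak{a}\neq0$.

By part 2 of Proposition \ref{ideals}, the dimension of $Q/\mathfrak{a}$ is less than $\dim Z$. By part 3, $Q/\mathfrak{a}=0$. The identity thus lies in $\mathfrak{a}$, and $C$ is projective by the dual basis lemma.

Bimodule maps from $C$ to $C'$ are the $G$-invariants in the algebraic representation $\Hom_R(C,C')$, which is now exact in $C'$. Every object of the category under consideration is therefore projective, and the category is semisimple. Its simple objects are killed by $I$, by part 3 of Proposition \ref{ideals}.
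\end{proof}

The objects of $\mathcal{C}$ are thus projective on both sides, and so have duals. There are finitely many simple bimodules with given infinitesimal characters, and the unit $A$ is simple. Hence $\mathcal{C}$ is a fusion category. It acts on the finite semisimple category $\mathcal{D}$ on the left, and on the right through $L\mapsto L^\delta$.

The lemma has a second consequence. Put $L_M=A\otimes_UF_M\otimes_UA\in\mathcal{C}$. Then
\begin{equation}\label{summand}
(F_M\otimes_UA)_\lambda\ \xrightarrow{\ \sim\ }\ L_M ,
\end{equation}
and the same holds for the summand of $A\otimes_UF_M$ with generalized character $\lambda$ on the right.

Let $\mathcal{Z}$ be the centre of the bimodule category $\mathcal{D}$. Its objects are the $Y\in\mathcal{D}$ equipped with isomorphisms
$$c_L:Y\otimes_{A'}L^\delta\to L\otimes_AY,$$
natural in $L\in\mathcal{C}$ and compatible with tensor products. Equivalently, $\mathcal{Z}$ is the category of $\mathcal{C}\boxtimes\mathcal{C}^{op}$-module functors from $\mathcal{C}$ to $\mathcal{D}$. Over $\C$, the module functors between two finite semisimple module categories over a fusion category form a semisimple category \cite[Theorem 2.16]{ENO}. So \emph{$\mathcal{Z}$ is semisimple}.

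For $\delta=1$ the next lemma is part of \cite[Section 3]{BFO}.

\begin{LM}\label{braiding}
For a $D$-module $\M$ and a Harish-Chandra bimodule $L$, there are isomorphisms of bimodules $c_L:\M\otimes_UL^\delta\to L\otimes_U\M$. They are natural in $\M$ and $L$, and compatible with tensor products in $L$.
\end{LM}

\begin{proof}
Let $(\rho,M)$ be a representation of $G$. The function $r(h\delta)=\rho(h)$ on $X$ satisfies
$$r(agb^{-1})=\rho(a)\,r(g)\,\rho(\delta b)^{-1}.$$
Multiplication by $r$ is therefore an isomorphism of $\g\times\g$-modules from $\M\otimes(1\boxtimes M^\delta)$ to $(M\boxtimes1)\otimes\M$. This defines $c_{F_M}$, compatibly with tensor products and with $G$-maps.

By complete reducibility, all bimodule maps between the $F_M$ are obtained by sums, composition and tensor products from $G$-maps and from the multiplication $F_\g\to U$. For the latter map, naturality is the identity
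$$m\,\delta(\eta)=\sum_i\xi_i\cdot(a_im),\qquad\text{where }\Ad(h)\eta=\sum_ia_i(h\delta)\xi_i$$
in a basis $(\xi_i)$ of $\g$. With $a_i$ placed on the left of $\xi_i$, this expresses that $\h_g$ is the isotropy algebra at $g$. The two orders differ by the trace of $\ad(\Ad(h)\eta)$, which is zero.

We extend $c$ to all $L$ by using presentations $F_{M'}\to F_M\to L\to0$.
\end{proof}

\begin{prop}\label{end}
For every subquotient $\M$ of $\M(B)$, the bimodule $\M_\lambda$, with the maps $c_L$, is an object of $\mathcal{Z}$. Restriction is a ring isomorphism
$$\End_D(\M(B))\simeq\End_{\mathcal{Z}}(\M(B)_\lambda).$$
\end{prop}

\begin{proof}
It is enough to treat $\M=\M(B)$. Let $\iota:B\to\M_\lambda$ be the canonical map. Consider the composite of $\iota$, of $c_{F_{M^*}}$ and of evaluation,
$$F_M\otimes_UB\otimes_UF_{M^*}^\delta\longrightarrow F_M\otimes_UF_{M^*}\otimes_U\M\longrightarrow\M .$$
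It multiplies $\iota(B)$ by the matrix coefficients of $M^*$. Since $\M=\C[X]\iota(B)$, the images of these maps span $\M$.

The summand $\M_\lambda$ has generalized characters $\lambda$ on the left and $\delta\lambda$ on the right. By (\ref{summand}), the corresponding summand of the source is $L_M\otimes_AB\otimes_{A'}L_{M^*}^\delta$. So $\M_\lambda$ is killed by $I$ on the left and by $I'$ on the right. For $L\in\mathcal{C}$, the map $c_L$ is then an isomorphism from $\M_\lambda\otimes_{A'}L^\delta$ to $L\otimes_A\M_\lambda$.

Now apply the naturality of $c$ to the map $F_{M^*}\to L_{M^*}$, and decompose $L_M$ and $L_{M^*}$ into simple objects. We find that $\M_\lambda$ is spanned by the images of the maps
\begin{equation}\label{gen}
L\otimes_A\iota(B)\otimes_{A'}L'^\delta\xrightarrow{\ 1\otimes c_{L'}\ }L\otimes_AL'\otimes_A\M_\lambda\xrightarrow{\ e\otimes1\ }\M_\lambda ,
\end{equation}
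where $L,L'$ are simple in $\mathcal{C}$ and $e\in\Hom_{\mathcal{C}}(L\otimes_AL',A)$. There are finitely many pairs $(L,L')$, and the spaces of maps $e$ are finite dimensional. So $\M_\lambda$ has finite length, and it is an object of $\mathcal{Z}$. It also follows from (\ref{gen}) that a subobject of $\M_\lambda$ in $\mathcal{Z}$ which contains $\iota(B)$ is all of $\M_\lambda$.

Restriction of endomorphisms is injective because $\iota(B)$ generates $\M$. Let $p\in\End_{\mathcal{Z}}(\M_\lambda)$. The bimodule map $p\iota:B\to\M$ extends to an endomorphism $\tilde p$ of the $D$-module $\M$. The kernel of $\tilde p-p$ on $\M_\lambda$ is a subobject in $\mathcal{Z}$ containing $\iota(B)$. Hence $\tilde p$ restricts to $p$.
\end{proof}

We finally determine which composition factors of $\M(B)$ are seen by the functor $\M\mapsto\M_\lambda$. By Proposition \ref{loc}, the wave front set of each of them lies in $Z$.

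\begin{prop}\label{detect}
If $\A$ is admissible and $\WF(\A)\subsetneq Z$, then $\A_\lambda=0$. If $\A$ is a composition factor of $\M(B)$ and $\WF(\A)=Z$, then $\A_\lambda\neq0$.
\end{prop}

\begin{proof}
The first assertion follows from part 2 of Proposition \ref{loc} and part 3 of Proposition \ref{ideals}.

For the second, let $L$ be a simple sub-bimodule of $\A$, with left annihilator $J$. As $L$ generates $\A$, Proposition \ref{loc} gives $\AV(L)=Z$. For some $M$, the bimodule $L$ is a subquotient of $F_M\otimes_UB\otimes_UF_{M^*}^\delta$. So $J$ contains the left annihilator of $F_M\otimes_UA$. Being prime, it contains the left annihilator of some composition factor $C$ of $F_M\otimes_UA$. Since $\AV(C)\subset Z$, part 2 of Proposition \ref{ideals} shows that $J$ equals this annihilator.

Choose a representation $M'$ with $(M'\otimes C)^G\neq0$. A nonzero invariant vector commutes with $U$ and is killed by $I$ on the right, so it generates a copy of $A$. Hence the exact functor $N\mapsto(M'\otimes N)_\lambda$ on left modules does not kill $C$.

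As left modules, $C$ is a quotient of a sum of copies of $U/J$. Also $U/J$ embeds in a finite sum of copies of $L$, because $L$ is finitely generated on the right. So the functor kills neither $L$ nor $\A$. By Lemma \ref{braiding},
$$\A_\lambda\otimes_UF_{M'}^\delta\simeq(F_{M'}\otimes_U\A)_\lambda\neq0 .\qedhere$$
\end{proof}

\section{Distinguished representations and their multiplicities}

For a Harish-Chandra bimodule $B$ of finite length we put $V(B)=V(\M(B))$, and for a representation $\pi$ we put $V(\pi)=V(B_\pi)$. This functor turns surjections into injections. By Theorem \ref{equiv}, for every simple $\W$-module $E$ we have
\begin{equation}\label{adj}
\Hom(B,\A_E)=\Hom_D(\M(B),\A_E)=\Hom_{\W}(E,V(B)),
\end{equation}
where the first space consists of bimodule maps. For $B=B_\pi$ we denote its dimension by $n_E(\pi)$.

\begin{thm}\label{weyl}
For every representation $\pi$ of $G$ and every real form $H_x$, there is a natural isomorphism $\Hom_{H_x^\circ}(\pi,\C)\simeq V(\pi)^{W_x^\circ}$ of modules over $H_x/H_x^\circ=W_x/W_x^\circ$. In particular
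$$\Hom_{H_x}(\pi,\C)\simeq V(\pi)^{W_x}.$$
\end{thm}

\begin{proof}
Combine (\ref{auto}), part 1 of Proposition \ref{loc} and part 1 of Theorem \ref{equiv}.
\end{proof}

\begin{cor}\label{unimodal}
Let $\pi$ be a representation of $GL(n,\C)$. The space $\bigoplus_{p+q=n}\Hom_{U(p,q)}(\pi,\C)$ carries a representation of $GL(2)$, functorial in $\pi$, in which the summand $(p,q)$ is the weight space of weight $(p,q)$. In particular
$$m_{U(n)}(\pi)\le m_{U(n-1,1)}(\pi)\le\dots\le m_{U(\lceil n/2\rceil,\lfloor n/2\rfloor)}(\pi).$$
\end{cor}

\begin{proof}
Here $\delta=1$. The group $U(p,q)$ is $H_x$ for a diagonal matrix $x$ whose first $p$ entries are equal to one logarithm of $-1$, the others being zero. The stabilizer $W_x$ is the subgroup $\mathfrak{S}_p\times\mathfrak{S}_q$ of $W=\mathfrak{S}_n$. The required representation is $(V(\pi)\otimes(\C^2)^{\otimes n})^{\mathfrak{S}_n}$.
\end{proof}

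The action of $\W$ also tells which invariant forms factor through small quotients.

\begin{thm}\label{descent}
Let $Z\subset\N$ be closed and $G$-stable, and let $\pi_Z$ be the largest quotient of $\pi$ whose associated variety lies in $Z$. Then $V(\pi_Z)$ is the largest submodule $V'$ of $V(\pi)$ with $\WF(V')\subset Z$. Thus an $H_x$-invariant form on $\pi$ factors through $\pi_Z$ if and only if the submodule of $V(\pi)$ that it generates has wave front set contained in $Z$.
\end{thm}

\begin{proof}
Proposition \ref{loc} and Theorem \ref{equiv} give $\WF(V(\pi_Z))\subset Z$. Conversely, let $V'\subset V(\pi)$ satisfy $\WF(V')\subset Z$. It corresponds to a surjection $\M(B_\pi)\to\A_{V'}$, and $\WF(\A_{V'})\subset Z$. By part 2 of Proposition \ref{loc}, the image of $B_\pi$ in $\A_{V'}$ has associated variety in $Z$. So the surjection factors through $\M(B_{\pi_Z})$, which means that $V'\subset V(\pi_Z)$.
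\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $\pi$ be an irreducible representation of $G$ with maximal annihilator. Then
$$V(\pi)\simeq\bigoplus_E\Ko(E)^{\oplus n_E(\pi)},$$
where $E$ runs over the simple $\W$-modules with $\WF(E)=\AV(B_\pi)$. Consequently, for every real form $H_x$,
$$m_{H_x}(\pi)=\sum_En_E(\pi)\,\dim\Ko(E)^{W_x}.$$
\end{thm}

Before the proof, we describe the integers $n_E(\pi)$ and give examples.

Let $\Delta$ be a holomorphic square root on $\s$ of $\det(1-\Ad(s_x)\,|\,\g/\s)$. We view $\lambda$ as a $W$-orbit of linear forms on $\mathrm{Lie}(T)$. Let $\mathcal{E}_\lambda$ be the space of functions on $\s_{reg}$ spanned by the $e^{-\mu}/\Delta$, where $\mu$ runs over the $\delta$-fixed elements of this orbit. The group $\W$ acts on it through its action on $\s$.

\begin{cor}\label{spherical}
For every irreducible spherical representation $\pi_\lambda$ and every real form $H_x$,
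$$m_{H_x}(\pi_\lambda)=\sum_{E:\ \WF(E)=Z_\lambda}\dim\Hom_{\W}(E,\mathcal{E}_\lambda)\cdot\dim\Ko(E)^{W_x}.$$
\end{cor}

\begin{proof}
Let $U^\lambda$ be the quotient of $U$ by the ideal generated by the kernel of $\lambda$, and let $E$ be simple with $\WF(E)=Z_\lambda$.

Suppose that $(\A_E)_\lambda\neq0$, and take a simple sub-bimodule $B$ of it. Its associated variety is $Z_\lambda$, so both its annihilators are maximal. As $\A_E$ is a quotient of $\M(B)$, Proposition \ref{end} shows that $I_\lambda$ kills $(\A_E)_\lambda$. In all cases, therefore, $\Hom(U/I_\lambda,\A_E)=\Hom(U^\lambda,\A_E)$. By (\ref{adj}),
$$n_E(\pi_\lambda)=\dim\Hom_{\W}(E,V(U^\lambda)).$$

The solutions of $\M(U^\lambda)$ are the germs of invariant eigenfunctions of the centre of $U$. By the formula for radial parts, due to Harish-Chandra and in the twisted case to Bouaziz \cite{Bo}, a central element acts on $\Delta f|_\s$ as the constant coefficient operator given by the restriction of its Harish-Chandra image. So $V(U^\lambda)$ contains $\mathcal{E}_\lambda$, and it consists of sums of functions $p\,e^{-\mu}/\Delta$, with $p$ a polynomial and $\mu$ as above.

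The largest subspace of $V(U^\lambda)$ on which $\Lambda$ acts semisimply is thus $\mathcal{E}_\lambda$. Since $\Lambda$ is normal in $\W$, it acts semisimply on $E$. Every map from $E$ therefore lands in $\mathcal{E}_\lambda$, and we conclude by Theorem \ref{main}.
\end{proof}

\begin{rem}\label{labels}
The proof of Theorem \ref{main} will show that, when $n_E(\pi)\neq0$, the object $(\A_E)_\lambda$ of $\mathcal{Z}$ is simple, and $n_E(\pi)$ is the multiplicity of $B_\pi$ in it.

Suppose that $\delta=1$ and that $I_\lambda$ is a unipotent ideal. Then $\mathcal{C}$ is the tensor category of representations of a finite group $\Gamma$ \cite{LMM}, and the packet consists of representations $\pi_\rho$ indexed by the irreducible representations $\rho$ of $\Gamma$. The simple objects of $\mathcal{Z}$ are indexed by the conjugacy classes of pairs $(a,\chi)$, with $a\in\Gamma$ and $\chi$ an irreducible representation of the centralizer $\Gamma_a$. If $(a,\chi)$ is the index of $(\A_E)_\lambda$, then
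$$n_E(\pi_\rho)=\dim\Hom_{\Gamma_a}(\chi,\rho).$$
This indexing is of the kind used in \cite{BFO}. We have not compared it with Lusztig's tables.
\end{rem}

\begin{rem}
Take $G=Sp(4,\C)$ and $\lambda=(1,0)$, so that $\pi_\lambda$ is unipotent and $Z_\lambda$ is the closure of the subregular orbit. The module $\mathcal{E}_\lambda$ has three simple summands, generated by the quotients by $\Delta$ of
$$\sinh x_1,\qquad\cosh x_1-\cosh x_2,\qquad\cosh x_1+\cosh x_2 .$$
The first two have wave front set $Z_\lambda$, and the third has wave front set $\N$. Among simple modules trivial on $\Lambda$, only the trivial one has a smaller wave front set. One finds that $\Delta V(\pi_\lambda)$ has the basis
$$\sinh x_1,\quad\sinh x_2,\quad\cosh x_1-\cosh x_2,\quad x_2\sinh x_1-x_1\sinh x_2 .$$
The multiplicities for the compact form, for $Sp(1,1)$ and for $Sp(4,\R)$ are $1$, $1$ and $3$.
\end{rem}

For $GL(n)$ the answer can be put in closed form. Every irreducible spherical representation of $GL(n,\C)$ is induced from unramified characters of a Levi subgroup \cite{Ba}.

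\begin{cor}\label{GLn}
Suppose that the representation $\pi=|\det_{k_1}|^{a_1}\times\dots\times|\det_{k_r}|^{a_r}$ of $GL(n,\C)$ is irreducible. Then
$$\sum_pm_{U(p,n-p)}(\pi)\,t^p=\prod_{i=1}^r(1+t+\dots+t^{k_i}).$$
\end{cor}

\begin{proof}
Let $P$ be the permutation module of $\mathfrak{S}_n$ on $\mathfrak{S}_n/\prod\mathfrak{S}_{k_i}$. By Theorem \ref{weyl} it suffices to show that $V(\pi)\simeq P$ as an $\mathfrak{S}_n$-module.

We have $B_\pi=U/J_a$, where $J_a$ is the annihilator of a generalized Verma module induced from a character. For every value of $a$, the ideal $\mathrm{gr}\,J_a$ is the ideal of the closure $Z$ of the Richardson orbit \cite{BB,KP}. For $s$ regular, $\mathrm{gr}(B_\pi/\h_sB_\pi)$ is a quotient of $\C[Z]$ by the ideal generated by $(\Ad(s)-1)\g$. This is the ring of the scheme $Z\cap\s$, which has dimension $\dim P$ by \cite{DP}. So $\dim V(\pi)\le\dim P$.

For generic $b$, the character of the generalized Verma module, evaluated at $\exp(-x)$, is a solution killed by $J_b$. Its translates under $\mathfrak{S}_n$ span a copy of $P$. The spaces $V(U^\lambda)$ form a vector bundle of rank $n!$ over the set of $\lambda$. So, as $b$ tends to $a$ along a generic line, these copies of $P$ have a limit, which is again isomorphic to $P$. Since $\mathrm{gr}\,J_b$ is constant, each element of $J_a$ is a limit of elements of $J_b$ of bounded degree. The limit is therefore killed by $J_a$, and $V(\pi)$ contains $P$.
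\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=B_\pi$. If $\M(B)=0$, both sides vanish by (\ref{adj}). Otherwise we are in the situation of Section 3, whose notation we use. Write $\M(B)$ as a direct sum of indecomposable $D$-modules, and let $\PP$ be one of them.

Every nonzero quotient of $\M(B)$ is generated by the image of $B$, so its $\lambda$-part is not zero. By Proposition \ref{end}, the object $\PP_\lambda$ of $\mathcal{Z}$ is indecomposable, hence simple. The functor $\M\mapsto\M_\lambda$ is exact. So $\PP$ has exactly one composition factor $\A$ with $\A_\lambda\neq0$, and this factor is its unique simple quotient. By Proposition \ref{detect}, $\WF(\A)=Z$, and the wave front sets of all the other composition factors are strictly contained in $Z$.

If $\A$ is supported on $X-X_{rs}$, then so is $\PP$, by part 2 of Theorem \ref{equiv}, and $V(\PP)=0$. Otherwise $\A=\A_E$ for a simple module $E$ with $\WF(E)=Z$, and $\PP=\A_{V(\PP)}$. In this case $V(\PP)$ has socle $E$, and its other composition factors have strictly smaller wave front set. So $V(\PP)$ embeds in $\Ko(E)$.

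Let $V'$ be a finite dimensional submodule of $\Ko(E)$ containing $V(\PP)$. The kernel of the surjection $\A_{V'}\to\PP$ is $\A_{V'/V(\PP)}$. Its composition factors have zero $\lambda$-part, by Proposition \ref{detect}. The surjection is therefore an isomorphism on $\lambda$-parts, so the map $B\to\PP$ lifts to $\A_{V'}$. It follows that the projection $\M(B)\to\PP$ lifts to $\A_{V'}$, and that the surjection splits. Thus $V(\PP)$ is a direct summand of $V'$. Since $V'$ has a simple socle, $V'=V(\PP)$. We have proved that $V(\PP)=\Ko(E)$.

Finally, the number of summands $\PP$ with simple quotient $\A_E$ is the dimension of $\Hom_D(\M(B),\A_E)$, which is $n_E(\pi)$. This gives the decomposition of $V(\pi)$, and the multiplicity formula follows from Theorem \ref{weyl}.
\end{proof}

\end{document}
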